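\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}_{\mathrm{pin}}}
\newcommand{\Ep}{\mathbb{E}_{\mathrm{pin}}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\alt}{\operatorname{alt}}

\title{Contact exponents for geodesics in half-space last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how likely the geodesic of half-space exponential last passage percolation is to touch the boundary. Consider the geodesic from $(1,1)$ to $(n,n)$ and a boundary vertex at macroscopic distance from both ends. The probability of visiting this vertex is asymptotic to a constant times $n^{-4/3}$ in the whole subcritical phase, and to a constant times $n^{-1/3}$ at the critical point. These are the exponents suggested by the scaling theory of wetting in random media. We compute the dependence of the constant on the boundary parameter and prove matching bounds between the two regimes. We also find the distribution of the geodesic near the boundary, on the lattice and in the half-space directed landscape.

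The exponents are a consequence of pinning in half-space line ensembles. The top $d$ curves form a cluster at the boundary, with $d=2$ in the subcritical phase and $d=1$ at criticality, and the contact exponent equals $d^2/3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Geodesics in half-space last passage percolation}\label{S1.1}
Our model has a single parameter $\alpha\ge0$. Let $(w_{i,j}:i\ge j\ge1)$ be independent, with $w_{i,j}\sim\Exp(1)$ for $i>j$ and $w_{i,i}\sim\Exp(1/2+\alpha)$, where $\Exp(\theta)$ has mean $1/\theta$. For $a\ge b\ge1$, the \emph{last passage time} $G(a,b)$ is the largest total weight of an up-right path from $(1,1)$ to $(a,b)$ inside $\{i\ge j\}$. Almost surely exactly one path attains $G(n,n)$. We call it the \emph{geodesic} and denote it by $\Gamma_n$. The subject of this paper is the \emph{contact probability}
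\begin{equation}
p_n(k)=\PP\big((k,k)\in\Gamma_n\big).
\end{equation}

The model makes sense for all $\alpha>-1/2$, and is a zero-temperature version of Kardar's depinning problem \cite{Kar85}. Its phase transition occurs at $\alpha=0$ \cite{BR01,BBCS18}. In the \emph{supercritical} phase $\alpha<0$ the optimal path is bound to the diagonal; see \cite{DaZh24,Gin24} for localization results. At the \emph{critical} point $\alpha=0$ and in the \emph{subcritical} phase $\alpha>0$ it wanders to distance $n^{2/3}$. In these two cases Dauvergne and Zhang \cite{DZ26} proved that it converges to a geodesic of the half-space directed landscape.

A heuristic argument gives the order of $p_n(k)$ when $k$ and $n-k$ are of order $n$. In the theory of Lipowsky and Fisher \cite{LF86}, a wall at distance $r$ costs an optimal path an energy of order $r^{-1}$ per unit length; see also the computations for a strip by Krug and Tang \cite{KT94}. The force on the wall is then of order $r^{-2}$. If this force is proportional to the density of contacts, then $r=n^{2/3}$ gives $n^{-4/3}$ for $\alpha>0$. At $\alpha=0$, a change of order $n^{-1/3}$ in $\alpha$ changes $G(n,n)$ by order $n^{1/3}$. This points to $n^{2/3}$ contacts, and so to a density $n^{-1/3}$.

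A scaling limit cannot decide whether these values are correct, since a contact is an event of polynomially small probability on the scale of the lattice. In this paper we \textbf{prove both exponents, in the form of exact asymptotics}.

\subsection{Main results}\label{S1.2}
We need two pieces of notation and one known result.

\begin{definition}
Put $d=1$ if $\alpha=0$, and $d=2$ if $\alpha>0$. Let $J_n(k)=\min\{j\ge0:(k+j,k)\in\Gamma_n\}$ be the distance from the boundary at which $\Gamma_n$ enters row $k$. Thus $p_n(k)=\PP(J_n(k)<1)$.
\end{definition}

\begin{proposition}[\cite{DZ26}]\label{P.DZ}
\leavevmode
\begin{enumerate}
\item[(a)] For any $A,T>0$, the following variables form a tight family over $N\ge1$ and $\alpha\in[0,A]$:
\[
N^{-1/3}\max\big\{|G(a,b)-2(a+b)|:\ a\ge b\ge1,\ |a-N|\le TN^{2/3},\ |b-N|\le TN^{2/3}\big\}.
\]
\item[(b)] There are random functions $\gamma_1,\gamma_2:[0,1]\to[0,\infty)$, almost surely H\"older continuous of every order below $2/3$, such that $n^{-2/3}J_n(\lfloor\tau n\rfloor)\Rightarrow2^{5/3}\gamma_d(\tau)$ for each fixed $\alpha\ge0$ and $\tau\in(0,1)$.
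\end{enumerate}
\end{proposition}
\begin{proof}
The boundary rate of \cite{DZ26} is our $1/2+\alpha$. By \cite[Theorem 1.1]{DZ26}, the rescaled passage times converge in law, uniformly on compact sets, to a continuous limit. This limit is $\mathcal L^0$ for $\alpha=0$ and $\mathcal L^{-\infty}$ for every $\alpha>0$. Part (a) follows for $\alpha\in\{0,A\}$, and then for $\alpha\in[0,A]$ because $G$ is monotone in the diagonal weights. Part (b) follows from \cite[Theorems 1.9 and 1.10]{DZ26}, with $\gamma_1$ and $\gamma_2$ the geodesics of $\mathcal L^0$ and $\mathcal L^{-\infty}$ between the boundary points at times $0$ and $1$.
\end{proof}

Our first theorem gives the asymptotics of the contact probability.

\begin{theorem}\label{T.Main}
There are functions $\Pi_1,\Pi_2:(0,1)\to(0,\infty)$, which do not depend on $\alpha$, such that the following hold for each $\tau\in(0,1)$.
\begin{enumerate}
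\item[(a)] If $\alpha>0$, then
\[
\lim_{n\to\infty}n^{4/3}\,p_n(\lfloor\tau n\rfloor)=\frac{48(1+2\alpha+4\alpha^2)}{\alpha^3}\cdot\Pi_2(\tau).
\]
\item[(b)] If $\alpha=0$, then $\lim_{n\to\infty}n^{1/3}\,p_n(\lfloor\tau n\rfloor)=2\,\Pi_1(\tau)$.
\end{enumerate}
\end{theorem}

The second theorem allows $\alpha$ to depend on $n$, and shows how one exponent turns into the other.

\begin{theorem}\label{T.Cross}
Fix $A>0$ and $\delta\in(0,1/2)$. There are positive constants $C=C(A)$, $c=c(A,\delta)$ and $n_0=n_0(A,\delta)$ such that for all $\alpha\in[0,A]$,
\begin{align}
p_n(k)&\le\frac{C\,r^{-1/3}}{1+\alpha^3r}&&\text{if }1\le k\le n\text{ and }r=\min(k,n+1-k),\label{E.Up}\\
p_n(k)&\ge\frac{c\,n^{-1/3}}{1+\alpha^3n}&&\text{if }n\ge n_0\text{ and }\delta n\le k\le(1-\delta)n.\label{E.Low}
\end{align}
\end{theorem}

\begin{remark}
Let $\alpha\in(0,A]$ and sum (\ref{E.Up}) over $k$. We find that $\Gamma_n$ touches the diagonal at distance at least $r$ from both of its ends with probability $O(\alpha^{-3}r^{-1/3})$, uniformly in $n$.
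\end{remark}

The last theorem covers all distances from the boundary that are small compared with $n^{2/3}$, and it identifies $\Pi_d$. It involves a function $U_\alpha:\mathbb N\to(0,\infty)$, which is built from $2d$ random walks in Definition \ref{D.Glue}. By Lemma \ref{L.U}, we have $U_\alpha(t)\sim u_d\,t^{d^2/2}$ as $t\to\infty$, where $u_1,u_2>0$ are absolute constants.

\begin{theorem}\label{T.Profile}
Fix $\alpha\ge0$ and $\tau\in(0,1)$.
\begin{enumerate}
\item[(a)] For any positive integers $t_n=o(n^{2/3})$,
\[
\PP\big(J_n(\lfloor\tau n\rfloor)<t_n\big)=(1+o(1))\cdot\Pi_d(\tau)\,U_\alpha(t_n)\,n^{-d^2/3}.
\]
\item[(b)] We have $\lim_{\varepsilon\downarrow0}\varepsilon^{-d^2/2}\,\PP\big(2^{5/3}\gamma_d(\tau)\le\varepsilon\big)=u_d\,\Pi_d(\tau)$.
\item[(c)] Almost surely, $\gamma_2$ is strictly positive on $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By part (b), the limiting geodesic is within $\varepsilon$ of the boundary at a given time with probability of order $\varepsilon^2$ in the subcritical phase, and of order $\varepsilon^{1/2}$ at criticality.
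\end{remark}

\subsection{Key ideas and paper outline}\label{S1.3}
Cut the environment below row $k$. The passage times to the cut from $(1,1)$ and from $(n,n)$ are the top curves of two independent half-space line ensembles. A contact occurs exactly when the sum of these two curves is maximal at the boundary. We are therefore facing a persistence problem over roughly $s=n^{2/3}$ steps.

Our starting point is the way in which Das, Dimitrov and Yang \cite{DDY26} treat such ensembles off criticality. In the subcritical phase the boundary weight binds the first curve to the second. The top curve then cannot be compared with a random walk, but the \emph{pair} is a tractable object, and the other curves act on it as a floor. In \cite{DDY26} this idea is used to prove tightness and weak convergence. We apply it to rare events, which requires two further steps.
\begin{enumerate}
\item[I.] We compare the top cluster with a free pinned cluster \emph{pointwise}. The density of one with respect to the other is log-concave on a whole vector space. A lower bound on balls therefore yields an upper bound and a Lipschitz estimate. The lower bound comes from lifting the cluster off its floor, at a cost that we control by adding a heavy column to the environment.
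\item[II.] We turn one cluster upside down and lower it until it rests on the other. The persistence event then says that the resulting $2d$ paths interlace. The Vandermonde determinant of $2d$ points is the product of the determinants of the two clusters and a polynomial of degree $d^2$. This produces the factor $s^{-d^2/2}=n^{-d^2/3}$, along with the exact dependence on $\alpha$.
\end{enumerate}
Section \ref{S2} sets up the ensembles. Steps I and II occupy Sections \ref{S3} and \ref{S4}, and the theorems are deduced in Section \ref{S5}. Three elementary lemmas are proved in Appendix \ref{SA}.

\subsection{Related works and future directions}\label{S1.4}
Pairwise pinning was predicted by Barraquand, Corwin and Das \cite{BCD24}. It was established for subsequential limits of the half-space KPZ line ensemble by Das and Serio \cite{DS25}. The pinned half-space Airy line ensemble was constructed in \cite{DSY26}, and shown in \cite{DDY26} to be the limit of geometric last passage percolation. For half-space geodesics the closest work is \cite{DZ26}, which supplies our only asymptotic input, Proposition \ref{P.DZ}. We know of no earlier proof of the order of $p_n(k)$ in the subcritical phase. In full space the geodesic visits a given central vertex with probability of order $n^{-2/3}$, see \cite{BBB23} and the references there, and Liu \cite{Liu22} found an exact formula for its position.

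Comparison of line ensembles with free paths goes back to \cite{CH14}, and strong density bounds for the Airy line ensemble were obtained in \cite{CHH23,Dau24}. Log-concavity of random matrix laws was exploited in \cite{BK24}. The Doob transform by the Vandermonde determinant is classical \cite{KOR02}, and our heavy column is a spike in the sense of \cite{BBP05}.

Several questions remain. We have no closed formula for $\Pi_d$, and we prove the lower bound (\ref{E.Low}) only for $k$ in the bulk. It would also be interesting to obtain the exponent $4/3$ for the half-space log-gamma polymer.

\section{Gibbsian line ensembles}\label{S2}
Here we express $J_n(k)$ through two line ensembles, and describe the law of their top $d$ curves given the others. We write $\llbracket a,b\rrbracket=\{a,\dots,b\}$. The symbol $\|\cdot\|$ is the maximum norm of a vector and the operator norm of a matrix. A scalar added to a vector is added to each entry.

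\subsection{Interlacing Markov chains}\label{S2.1}
Let $W_r=\{x\in\RR^r:x_1>\dots>x_r\}$, and set
\[
\Delta(x)=\prod_{a<b}(x_a-x_b),\qquad|x|=\sum_ax_a,\qquad\alt(x)=x_1-x_2+x_3-\cdots.
\]
For $y$ of length $r$ and $x$ of length $r$ or $r-1$, we write $x\prec y$ if $y_1\ge x_1\ge y_2\ge x_2\ge\cdots$. For $\theta>0$, consider the kernel on $W_r$ given by
\begin{equation}\label{E.Kernel}
P^r_\theta(x,dy)=\theta^re^{-\theta(|y|-|x|)}\,\frac{\Delta(y)}{\Delta(x)}\,\mathbf1\{x\prec y\}\,dy.
\end{equation}

\begin{lemma}\label{L.RM}
Fix $x\in W_r$.
\begin{enumerate}
\item[(a)] Let $\xi_1,\xi_2,\ldots\in\mathbb C^r$ have independent, rotation invariant complex Gaussian entries with $\Exp(\theta)$ squared moduli. The spectra of $\diag(x)+\sum_{i\le j}\xi_i\xi_i^*$, $j\ge0$, form a Markov chain with kernel $P^r_\theta$.
\item[(b)] After $m$ steps this chain has density $\frac{\Delta(y)}{\Delta(x)}\det[f_m(y_a-x_b)]_{a,b=1}^r$, where $f_m$ is the density of a sum of $m$ independent $\Exp(\theta)$ variables.
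\item[(c)] If $V$ is Haar unitary, the spectra of the top-left corners of $V\diag(x)V^*$ are uniformly distributed on $\{x\succ y^{r-1}\succ\dots\succ y^1\}$, where $y^i\in\RR^i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) see \cite{DW09}, and for (c) see \cite{Bar01}. When $m=1$, part (b) is the usual determinantal form of the interlacing indicator. Andr\'eief's identity extends it to all $m$.
\end{proof}

We will mostly take $\theta=1/2$, and use the centered matrix walk $S_j=\sum_{i\le j}(\xi_i\xi_i^*-2I)$. Under diffusive scaling it converges to a non-degenerate Brownian motion on Hermitian matrices. Doob's inequality, applied to each entry, gives for $r\le4$, $t\ge1$ and $B>0$
\begin{equation}\label{E.Doob}
\EE\Big[\max_{j\le t}\|S_j\|^8\Big]\le Ct^4,\qquad\limsup_{s\to\infty}\EE\Big[\exp\Big(B\max_{j\le s}\|S_j\|/\sqrt s\Big)\Big]<\infty.
\end{equation}
For a path $x(\cdot)$ we write $\bar x(j)=x(j)-2j$ and $\|\bar x\|_t=\max_{j\le t}\|\bar x(j)\|$. We often use Weyl's inequality: ordered eigenvalues are monotone and $1$-Lipschitz functions of a Hermitian matrix. The next lemma is proved in Section \ref{SA.1}.

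\begin{lemma}\label{L.LLT}
Fix $r\ge1$ and $\beta\in(0,1]$. Start a chain $x$ with kernel $P^r_{1/2}$ from $\sqrt s\,v$, and let $\kappa(v,y)$ be the density of $\bar x(m)/\sqrt s$.
\begin{enumerate}
\item[(a)] If $s$ is large and $\beta s/2\le m\le s$, then $\kappa(v,y)\le C_{r,\beta}\,\Delta(y)$ for all $v,y\in W_r$.
\item[(b)] If $s\to\infty$, $m/s\to\beta$ and $v\to0$, then $\kappa(v,y)/\Delta(y)$ converges uniformly in $y$ to a function that depends only on $r$ and $\beta$.
\end{enumerate}
\end{lemma}

\subsection{The forward and backward ensembles}\label{S2.2}
Extend the weights by $w_{j,i}=w_{i,j}$. For $a\ge b$ define $\lambda(a,b)\in\RR^b$ as follows. The sum of its first $i$ entries is the largest total weight of $i$ disjoint up-right paths joining $(1,1),\dots,(1,i)$ to $(a,b-i+1),\dots,(a,b)$. Then $\lambda_1(a,b)=G(a,b)$, and $|\lambda(a,b)|$ is the total weight of the rectangle. Given $N\ge1$ and a sign $\sigma\in\{+,-\}$, identified with $\pm1$, we put
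\[
\lambda(j)=\lambda(N+j,N)\ \text{ if }\sigma=+,\qquad\lambda(j)=\lambda(N,N-j)\ \text{ if }\sigma=-\text{ and }j<N.
\]

\begin{proposition}\label{P.Schur}
The array $(\lambda(0),\dots,\lambda(t))$ has density proportional to
\begin{equation}\label{E.Density}
e^{-\alpha\alt(\lambda(0))}\cdot e^{-\sigma(|\lambda(t)|-|\lambda(0)|)/2}\cdot\Delta(\lambda(t))\,e^{-|\lambda(t)|/2}
\end{equation}
on positive arrays with $\lambda(0)\prec\dots\prec\lambda(t)$ if $\sigma=+$, and with $\lambda(0)\succ\dots\succ\lambda(t)$ if $\sigma=-$.
\end{proposition}
\begin{proof}
Take geometric weights with parameter $q^2$ off the diagonal and $cq$ on it. Then the array is a Pfaffian Schur process \cite{BR05}; see \cite[Theorem 2.7]{DY25}. Explicitly, an interlacing sequence has probability proportional to $c^{\alt(\lambda(0))}q^{\sigma(|\lambda(t)|-|\lambda(0)|)}s_{\lambda(t)}(q,\dots,q)$, where
\[
s_\lambda(q,\dots,q)=q^{|\lambda|}\prod_{a<b}\frac{\lambda_a-\lambda_b+b-a}{b-a}.
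\]
Set $q=e^{-\varepsilon/2}$ and $c=e^{-\varepsilon\alpha}$, multiply the weights by $\varepsilon$, and let $\varepsilon\downarrow0$. The weights converge to ours, and the array is a continuous function of them. Convergence of Riemann sums gives (\ref{E.Density}).
\end{proof}

\begin{lemma}\label{L.Future}
The process $\lambda(\cdot)$ is Markov, with kernel $P^N_1$ if $\sigma=+$. Its evolutions after time $s$ from all states can be driven by common randomness, independent of the past, in such a way that the following holds. If $\tilde\lambda(s)\le\lambda(s)+B$ entrywise, then $\tilde\lambda_1(j)\le\lambda_1(j)+B$ for all $j\ge s$.
\end{lemma}
\begin{proof}
For $\sigma=+$, compare (\ref{E.Density}) for consecutive $t$. For $\sigma=-$, take $t=N-1$ to see that the future is uniform on the interlacing sequences below $\lambda(s)$. Now use parts (a) and (c) of Lemma \ref{L.RM} and Weyl's inequality.
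\end{proof}

The following conventions are in force until the end of Section \ref{S5}.

\begin{definition}\label{D.Setup}
Fix $A>0$ and $\delta\in(0,1/2)$, and let $\alpha\in[0,A]$ and $\delta n\le k\le(1-\delta)n$. Put
\[
s=\lfloor n^{2/3}\rfloor,\qquad N_+=k-1,\qquad N_-=n-k+1.
\]
Let $\lambda^+$ be the above ensemble with $\sigma=+$ and $N=N_+$. Let $\lambda^-$ be the one with $\sigma=-$ and $N=N_-$, built from the reflected weights $w_{n+1-j,n+1-i}$. We call $\alpha$ \emph{$K$-admissible} if $\alpha=0$ or $K/\sqrt s\le\alpha\le A$. Constants depend only on $A$, $\delta$ and their subscripts, and $n$ is assumed large in terms of the same quantities.
\end{definition}

The ensembles $\lambda^+$ and $\lambda^-$ use disjoint sets of weights, so they are independent. The best path that steps from $(k+j,k-1)$ to $(k+j,k)$ has weight $\lambda^+_1(j+1)+\lambda^-_1(j)$. Writing $J=J_n(k)$, we obtain
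\begin{equation}\label{E.Argmax}
G(n,n)=\max_{0\le j<N_-}\big(\lambda^+_1(j+1)+\lambda^-_1(j)\big),\quad\text{and $J$ is the a.s.\ unique maximizer.}
\end{equation}

\subsection{Pinned clusters}\label{S2.3}
Our reference measure is the following.

\begin{definition}\label{D.Pin}
A \emph{pinned cluster} is a Markov chain $\omega$ on $W_d$ with kernel $P^d_{1/2}$. It starts from $0$ if $d=1$. If $d=2$ it starts from $(g_0,0)$, where $g_0$ has density $\alpha^2ge^{-\alpha g}$ on $(0,\infty)$. We write $\Pp$ and $\Ep$ for the law and expectation of one pinned cluster, or of two independent ones.
\end{definition}

\begin{remark}
For $d=2$ this is an exponential counterpart, on an infinite time interval, of the interacting pair of \cite{DDY26}. The limiting law of the gap at the origin found there is $(1-c)^2(m+1)c^m$, $m\ge0$.
\end{remark}

By Weyl's inequality $\|\bar\omega\|_t\le g_0+\max_{j\le t}\|S_j\|$, with $g_0=0$ if $d=1$. Hence (\ref{E.Doob}) gives
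\begin{equation}\label{E.Exp}
\Ep\big[\exp(B\|\bar\omega\|_s/\sqrt s)\big]\le C_B\qquad\text{if $\alpha$ is $2B$-admissible.}
\end{equation}

For $j\in\llbracket0,s\rrbracket$, define the \emph{top clusters} of our two ensembles by
\[
\omega^+(j)=\big(\lambda^+_1(j),\dots,\lambda^+_d(j)\big)-\lambda^+_d(0),\qquad\omega^-(j)=\lambda^-_1(0)-\big(\lambda^-_d(j),\dots,\lambda^-_1(j)\big).
\]
The second one has been turned upside down, so both move upward. We now fix $\sigma$ and omit it from the notation. Let $z=(h,g)\in\RR^{s+1}\times\RR$, where
\[
h(j)=\lambda_d(j)-\lambda_d(s)+2\sigma(s-j),\qquad g=\lambda_1(s)-\lambda_d(s).
\]
This is a function of $\omega$ with $\|z\|\le2\|\bar\omega\|_s$, because
\begin{equation}\label{E.z}
h^+(j)=\bar\omega^+_d(j)-\bar\omega^+_d(s),\qquad h^-(j)=\bar\omega^-_1(s)-\bar\omega^-_1(j),\qquad g^\pm=\omega^\pm_1(s)-\omega^\pm_d(s).
\end{equation}
Let $\mathcal F$ be generated by the lower curves $\mu=(\lambda_i(j):i>d,\ j\le s)$. They enter through the functions
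\[
F(j)=\lambda_{d+1}(j')+2\sigma(s-j),\qquad\varphi(x)=e^{-x/2}\prod_{i>d}\big(x-\lambda_i(s)\big)\cdot\mathbf1\{x>\lambda_{d+1}(s)\},
\]
where $j'$ is the point of $\llbracket0,s\rrbracket$ nearest to $j+\sigma$. The Gibbs property takes the following form.

\begin{lemma}\label{L.Gibbs}
Given $\mathcal F$, the pair $(\omega,\lambda_d(s))$ has law $q(z,x)\,\Pp(d\omega)\,dx$, where
\begin{equation}\label{E.q}
q(z,x)=Z^{-1}\,\mathbf1\{x+h\ge F\text{ on }\llbracket0,s\rrbracket\}\,\varphi(x)\,\varphi(x+g)^{d-1}
\end{equation}
and $Z$ is an $\mathcal F$-measurable normalization. In particular, $\omega$ has density
\[
\rho(z)=\EE\Big[\int_\RR q(z,x)\,dx\Big]
\]
with respect to $\Pp$. The function $\rho$ is finite and log-concave on all of $\RR^{s+1}\times\RR$.
\end{lemma}
\begin{proof}
Take $t=s$ in (\ref{E.Density}). The interlacing conditions that link the cluster to $\mu$ are $\lambda_d(j)\ge\lambda_{d+1}(j')$, which is $x+h\ge F$ for $x=\lambda_d(s)$. The other factors involving the cluster are its own interlacing indicator and
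\[
e^{-\alpha g_0}\cdot e^{-(|\omega(s)|-|\omega(0)|)/2}\,\Delta(\omega(s))\cdot\prod_{a\le d}\varphi(\lambda_a(s)),
\]
where $g_0=\lambda_1(0)-\lambda_d(0)$. Here we used that $\alpha=0$ when $d=1$. Without the last product, this is a multiple of the density of $\Pp$, since the Vandermonde factors in (\ref{E.Kernel}) telescope. The change of variables to $(\omega,x)$ is linear, and (\ref{E.q}) follows.

The remaining factors form a function $m(\mu)$, which is a multiple of the density (\ref{E.Density}) with $N-d$ in place of $N$. The density of $\mu$ is a constant times $Z(\mu)m(\mu)$. Hence $\rho(z)$ is a constant times
\[
\iint m(\mu)\,\mathbf1\{x+h\ge F\}\,\varphi(x)\,\varphi(x+g)^{d-1}\,dx\,d\mu.
\]
This is finite because $\varphi(x)\le(1+x)^Ne^{-x/2}\mathbf1\{x>0\}$. In the variables $(h,g,x,\mu)$, the integrand is a product of exponentials of affine functions, positive parts of affine functions, and indicators of half-spaces. It is therefore log-concave. By Pr\'ekopa's theorem \cite{Pre73}, marginals of log-concave functions are log-concave.
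\end{proof}

\section{Density estimates for the top cluster}\label{S3}
This section shows that $\rho$ is of order one and Lipschitz on the scale $\sqrt s$, and then takes into account the ensembles after time $s$. We write $x_*=4N+2\sigma s$ for the typical value of $\lambda_1(s)$.

\subsection{The cost of lifting the cluster}\label{S3.1}
We first check that $\varphi$ does not decay quickly near $x_*$.

\begin{lemma}\label{L.Phi}
For any $R,\eta>0$ there is $C_{R,\eta}$ such that, with probability at least $1-\eta$,
\begin{equation}\label{E.Phi}
\varphi'(x)/\varphi(x)\ge-C_{R,\eta}/\sqrt s\qquad\text{for }\lambda_{d+1}(s)<x\le x_*+R\sqrt s.
\end{equation}
\end{lemma}
\begin{proof}
Write $\lambda(s)=\lambda(a,b)$, so that $x_*=2(a+b)$, and put $y=x_*+R\sqrt s$. By Proposition \ref{P.DZ}(a) we may enlarge $R$ so that $\PP(\lambda_1(s)\le y-\sqrt s)\ge1-\eta/2$.

Give the sites $(a+1,1),\dots,(a+1,b)$ fresh $\Exp(\theta)$ weights, where $1/\theta=2+B/\sqrt s$, and let $\tilde G$ be the resulting passage time to $(a+1,b)$. Then $\tilde G$ is at least $G(a,b-s)$ plus a sum of $s+1$ new weights. By Proposition \ref{P.DZ}(a), $(G(a,b-s)-x_*+2s)/\sqrt s$ is tight. The sum has mean at least $2s+B\sqrt s$, and variance at most $9s$ for large $n$. We can therefore choose $B=B_{R,\eta}$ so that
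\begin{equation}\label{E.Spike}
\PP(\tilde G\le y)\le\eta/6.
\end{equation}

For $\theta=1$, the step from $\lambda(a,b)$ to $\lambda(a+1,b)$ has kernel $P^b_1$, by Lemma \ref{L.Future} with $N=b$. Changing the rate to $\theta$ multiplies the law by $\theta^be^{(1-\theta)(|\lambda(a+1,b)|-|\lambda(a,b)|)}$, which turns this kernel into $P^b_\theta$. So, given $\lambda(s)$, the variable $\tilde G$ is distributed as the top eigenvalue of $\diag(\lambda(s))+\xi\xi^*$. If $\lambda_1(s)<y$, this eigenvalue is at most $y$ exactly when
\[
X:=\sum_{i=1}^b\frac{E_i}{y-\lambda_i(s)}\le1,
\]
where the $E_i\sim\Exp(\theta)$ are the squared moduli of the entries of $\xi$.

Let $\Sigma=\sum_{i=1}^b(y-\lambda_i(s))^{-1}$. The conditional law of $X$ is log-concave with mean $\Sigma/\theta$. A real log-concave variable is at most its mean with probability at least $1/e$ \cite[Lemma 5.4]{LV07}. Thus (\ref{E.Spike}) gives $\PP(\lambda_1(s)<y,\ \Sigma\le\theta)\le e\eta/6<\eta/2$. With probability at least $1-\eta$ we then have both $\lambda_1(s)\le y-\sqrt s$ and $\Sigma>\theta$. In this case, for $\lambda_{d+1}(s)<x\le y$,
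\[
\frac{\varphi'(x)}{\varphi(x)}=\sum_{i>d}\frac1{x-\lambda_i(s)}-\frac12\ge\Sigma-\frac d{\sqrt s}-\frac12\ge-\frac{B/4+2}{\sqrt s}.\qedhere
\]
\end{proof}

\subsection{Two-sided bounds}\label{S3.2}
By Proposition \ref{P.DZ}(a) we can fix $R_0$ so that the event
\[
\mathcal E=\big\{|\lambda_1(j)-4N-2\sigma j|\le R_0\sqrt s\text{ for all }j\in\llbracket0,s\rrbracket\big\}
\]
has probability at least $0.99$ for both signs. Put $x_0=x_*+R_0\sqrt s$.

\begin{proposition}\label{P.Rho}
There are constants $K_0,C_1$ such that the following hold for $K_0$-admissible $\alpha$ and $R\ge1$.
\begin{enumerate}
\item[(a)] On an event $\mathcal A_R\in\mathcal F$ of probability at least $0.9$, we have $q(z,x)\ge c_R/\sqrt s$ whenever
\[
\min_jh(j)\ge-R\sqrt s,\qquad|g|\le R\sqrt s,\qquad x_0+R\sqrt s\le x\le x_0+(R+1)\sqrt s.
\]
Consequently $\rho(z)\ge0.9\,c_R>0$ for such $z$.
\item[(b)] For all $z$ we have $\rho(z)\le C_1\exp(C_1\|z\|/\sqrt s)$.
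\item[(c)] If $\|z\|,\|\tilde z\|\le R\sqrt s$, then $|\rho(z)-\rho(\tilde z)|\le C_R\|z-\tilde z\|/\sqrt s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Step 1 proves (a) by bounding $Z$ from above. Step 2 derives (b) and (c) from log-concavity.

\medskip\noindent\textbf{Step 1.} Let $\mathcal A_R$ be the event that $\PP(\mathcal E\mid\mathcal F)\ge1/2$ and that (\ref{E.Phi}) holds, with $\eta=0.01$, for both radii $R_0$ and $R_0+2R+1$. Then $\PP(\mathcal A_R)\ge0.96$. Let $C_0=C_{R_0,0.01}$ and $K_0=4C_0+2$, and note that neither depends on $R$. We work on $\mathcal A_R$.

On $\mathcal E$ we have $F(j)\le\lambda_1(j)+2\sigma(s-j)\le x_0$. Since $F$ is $\mathcal F$-measurable, $F\le x_0$ almost surely on $\mathcal A_R$. Next, (\ref{E.Phi}) gives $\varphi(x)\le\varphi(x_0)e^{C_0(x_0-x)/\sqrt s}$ for all $x\le x_0$. As $\lambda_1(s)=\lambda_d(s)+g$, Lemma \ref{L.Gibbs} shows that
\begin{align*}
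\frac Z2&\le\Ep\Big[\int\mathbf1\{|x+g-x_*|\le R_0\sqrt s\}\,\varphi(x)\varphi(x+g)^{d-1}\,dx\Big]\\
&\le2R_0\sqrt s\,\varphi(x_0)^d\,e^{4C_0R_0}\,\Ep\big[e^{C_0g/\sqrt s}\big].
\end{align*}
By (\ref{E.Exp}) we conclude that $Z\le C\sqrt s\,\varphi(x_0)^d$.

Take $z$ and $x$ as in (a). Then $x+h\ge x_0\ge F$, and both $x$ and $x+g$ lie in $[x_0,x_0+(2R+1)\sqrt s]$. On this interval $\varphi\ge c'_R\,\varphi(x_0)$, by (\ref{E.Phi}) for the larger radius. Inserting these bounds in (\ref{E.q}) proves (a).

\medskip\noindent\textbf{Step 2.} By (\ref{E.Exp}) there is $R_1\ge1$ with $\Pp(\|z\|\le R_1\sqrt s)\ge1/2$. Since $\Ep[\rho(z)]=1$, some point $z_0$ in this ball has $\rho(z_0)\le2$. Given $z\ne z_0$, let $u=\|z-z_0\|/\sqrt s$ and $z_1=z_0-(z-z_0)/u$. Then $z_0=(z+uz_1)/(1+u)$ and $\|z_1\|\le(R_1+1)\sqrt s$. Concavity of $\log\rho$ and part (a) give
\[
\log\rho(z)\le(1+u)\log\rho(z_0)-u\log\rho(z_1)\le(1+u)\log2-u\log(0.9\,c_{R_1+1}),
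\]
which proves (b). By (a) and (b), the concave function $\log\rho$ is bounded in absolute value by some $C'_R$ on the ball of radius $(R+1)\sqrt s$. It is therefore $(2C'_R/\sqrt s)$-Lipschitz on the ball of radius $R\sqrt s$, and (c) follows.
\end{proof}

\subsection{The ensembles after time $s$}\label{S3.3}
We return to both signs. The part of the maximum (\ref{E.Argmax}) that lies beyond time $s$ is measured by
\[
Y=\max_{s\le j<N_-}\big(\lambda^+_1(j+1)+\lambda^-_1(j)\big)-\lambda^+_1(s)-\lambda^-_1(s).
\]
Let $H(y^+,y^-,\ell)$ be the probability that $Y\le\ell$ when the two ensembles evolve independently from $y^+$ and $y^-$ at time $s$. Let $\lambda(s)[x,g]$ be the vector $\lambda(s)$ with its top $d$ entries replaced by $x$ if $d=1$, and by $(x+g,x)$ if $d=2$. For $z^\pm=(h^\pm,g^\pm)$ with $g^\pm\ge0$, define
\begin{multline}\label{E.BigPhi}
\Phi(z^+,z^-,\ell)=\EE\Big[\iint q^+(z^+,x^+)\,q^-(z^-,x^-)\\
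\times H\big(\lambda^+(s)[x^+,g^+],\lambda^-(s)[x^-,g^-],\ell\big)\,dx^+dx^-\Big].
\end{multline}
Suppose that an event $E$ and a random variable $\ell$ are determined by $(\omega^+,\omega^-)$. Lemmas \ref{L.Future} and \ref{L.Gibbs} then give
\begin{equation}\label{E.Transfer}
\PP\big(E\cap\{Y\le\ell\}\big)=\Ep\big[\mathbf1_E\,\Phi(z^+,z^-,\ell)\big].
\end{equation}

\begin{proposition}\label{P.BigPhi}
There are $K_1\ge K_0$, $L\ge1$ and $c>0$ such that the following hold for $K_1$-admissible $\alpha$.
\begin{enumerate}
\item[(a)] We have $0\le\Phi(z^+,z^-,\ell)\le C_1^2\exp\big(C_1(\|z^+\|+\|z^-\|)/\sqrt s\big)$.
\item[(b)] Fix $g^+,g^-$ and $\ell$. On $\{\|z^\pm\|\le R\sqrt s\}$, the function $\Phi$ is $(C_R/\sqrt s)$-Lipschitz in $(h^+,h^-)$.
\item[(c)] If $\min_jh^\pm(j)\ge-\sqrt s$, $g^\pm\le\sqrt s$ and $\ell\ge L\sqrt s$, then $\Phi(z^+,z^-,\ell)\ge c$.
\end{enumerate}
\end{proposition}
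\begin{proof}
Replacing $H$ by $1$ in (\ref{E.BigPhi}) gives $\rho^+(z^+)\rho^-(z^-)$, which proves (a). For (b), recall that $q^\pm$ is non-decreasing in $h^\pm$ and that $0\le H\le1$. If $h^+$ and $h^-$ change by at most $\eta$ in norm, then $\Phi$ increases by at most
\[
\rho^+(h^++\eta,g^+)\,\rho^-(h^-+\eta,g^-)-\rho^+(h^+,g^+)\,\rho^-(h^-,g^-).
\]
Parts (b) and (c) of Proposition \ref{P.Rho} bound this by $C_R\,\eta/\sqrt s$.

We turn to (c). Take $K_1=\max(K_0,4C_1+4)$. Proposition \ref{P.Rho}(b) and (\ref{E.Exp}) give
\[
\PP\big(\lambda_1(s)-\lambda_d(s)>B\sqrt s\big)=\Ep\big[\rho(z)\mathbf1\{g>B\sqrt s\}\big]\le Ce^{-B}.
\]
Combining this with Proposition \ref{P.DZ}(a) and (\ref{E.Argmax}), we can fix $B$ so that the event
\[
\mathcal B=\Big\{\lambda^\pm_d(s)\ge x^\pm_*-B\sqrt s,\quad\max_{s\le j<N_-}\big(\lambda^+_1(j+1)+\lambda^-_1(j)\big)\le4n+B\sqrt s\Big\}
\]
has probability at least $0.9$.

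Let $x^\pm\in[x_0^\pm+\sqrt s,x_0^\pm+2\sqrt s]$, and work on $\mathcal A_1^+\cap\mathcal A_1^-$. Evolve the modified states $\lambda^\pm(s)[x^\pm,g^\pm]$ together with the true ones as in Lemma \ref{L.Future}. On $\mathcal B$, each modified state exceeds the true one by at most $(B+R_0+3)\sqrt s$. The two modified top entries add up to at least $x_*^++x_*^-=4n$. So on $\mathcal B$ the modified value of $Y$ is at most $L\sqrt s$, where $L=3B+2R_0+6$. Hence the factor $H$ in (\ref{E.BigPhi}) is at least $\PP(\mathcal B\mid\mathcal F^+,\mathcal F^-)$. Proposition \ref{P.Rho}(a) with $R=1$ now gives
\[
\Phi(z^+,z^-,\ell)\ge c_1^2\,\PP(\mathcal A_1^+\cap\mathcal A_1^-\cap\mathcal B)\ge0.7\,c_1^2.\qedhere
\]
\end{proof}

\section{Gluing two pinned clusters}\label{S4}
We now derive an exact formula for $\PP(J<t)$. It consists of an explicit power of $s$, the function $U_\alpha$, and an expectation that we show to be of order one.

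\subsection{An exact formula}\label{S4.1}
For $x\in W_{2d}$, put
\[
D(x)=\prod_{a\le d<b}(x_a-x_b),\qquad\text{so that}\qquad\Delta(x)=\Delta(x_1,\dots,x_d)\,\Delta(x_{d+1},\dots,x_{2d})\,D(x).
\]
The polynomial $D$ is translation invariant and homogeneous of degree $d^2$. Write $\ell=x_d-x_{d+1}$, $g^-=x_1-x_d$ and $g^+=x_{d+1}-x_{2d}$ for the gaps. Then
\begin{equation}\label{E.D}
D=\ell\ \text{ if }d=1,\qquad D=\ell(\ell+g^+)(\ell+g^-)(\ell+g^++g^-)\ \text{ if }d=2.
\end{equation}

\begin{definition}\label{D.Glue}
Let $\omega^+,\omega^-$ be independent pinned clusters. For $t\ge1$, set
\[
M_t=\max_{0\le j<t}\big(\omega^+_1(j+1)-\omega^-_d(j)\big),\qquad x^t(j)=\big(\omega^-(j)+M_t,\ \omega^+(j)\big)\in\RR^{2d}.
\]
Thus $M_t$ is the smallest offset for which $x^t(0)\prec\dots\prec x^t(t)$. Almost surely $x^t(t)\in W_{2d}$, and we put
\[
D_t=D(x^t(t)),\qquad U_\alpha(t)=\Ep[D_t].
\]
Let $\QQ_t$ be the law of the following path $x$. Up to time $t$ it has the law of $x^t$, weighted by $D_t/U_\alpha(t)$. After time $t$ it is a Markov chain with kernel $P^{2d}_{1/2}$.
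\end{definition}

To a path $x$ in $\RR^{2d}$ we attach the gaps $\ell,g^\pm$ of $x(s)$ and the functions
\begin{equation}\label{E.hx}
h^+(j)=\bar x_{2d}(j)-\bar x_{2d}(s),\qquad h^-(j)=\bar x_1(s)-\bar x_1(j),
\end{equation}
in agreement with (\ref{E.z}). We abbreviate $\Phi(x)=\Phi(z^+,z^-,\ell)$.

\begin{proposition}\label{P.Exact}
For $t\in\llbracket1,s\rrbracket$ we have
\begin{equation}\label{E.Exact}
\PP(J<t)=U_\alpha(t)\,s^{-d^2/2}\,I_t,\qquad\text{where}\quad I_t=\EE_{\QQ_t}\bigg[\frac{\Phi(x)}{D(x(s)/\sqrt s)}\bigg].
\end{equation}
\end{proposition}
\begin{proof}
Form $M_t$ and $x^t$ from the top clusters of $\lambda^\pm$. The middle gap of $x^s(s)$ is
\[
\ell=\max_{0\le j<s}\big(\lambda^+_1(j+1)+\lambda^-_1(j)\big)-\lambda^+_1(s)-\lambda^-_1(s).
\]
By (\ref{E.Argmax}), $\{J<t\}=\{M_s=M_t\}\cap\{Y\le\ell\}$ almost surely. So (\ref{E.Transfer}) gives
\[
\PP(J<t)=\Ep\big[\mathbf1\{M_s=M_t\}\,\Phi(x^t)\big].
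\]
The event $\{M_s=M_t\}$ says that $x^t_{d+1}(j+1)\le x^t_d(j)$ for $t\le j<s$. Under $\Pp$, the two halves of $x^t$ evolve independently after time $t$, each with kernel $P^d_{1/2}$. Directly from (\ref{E.Kernel}),
\[
\mathbf1\{y_{d+1}\le x_d\}\,\big(P^d_{1/2}\otimes P^d_{1/2}\big)(x,dy)=\frac{D(x)}{D(y)}\,P^{2d}_{1/2}(x,dy).
\]
Over the steps from $t$ to $s$ the ratios telescope to $D_t/D(x(s))$. The definition of $\QQ_t$ and the homogeneity of $D$ give (\ref{E.Exact}).
\end{proof}

The properties of $U_\alpha$ that we need are proved in Section \ref{SA.2}.

\begin{lemma}\label{L.U}
\leavevmode
\begin{enumerate}
\item[(a)] We have $U_0(1)=2$, and $U_\alpha(1)=48(1+2\alpha+4\alpha^2)/\alpha^3$ for $\alpha>0$. Moreover, $\Ep[D_1^2]\le C\,U_\alpha(1)^2$ for all $\alpha\in[0,A]$.
\item[(b)] There are $u_1,u_2\in(0,\infty)$ such that $U_\alpha(t)\sim u_d\,t^{d^2/2}$ as $t\to\infty$, for each fixed $\alpha\ge0$. Moreover, $\Ep[D_t^2]\le C_\alpha\,U_\alpha(t)^2$ for all $t\ge1$.
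\end{enumerate}
\end{lemma}

\subsection{Estimates for the glued chain}\label{S4.2}
We study $I_t$ in two situations:
\begin{enumerate}
\item[(I)] $t=1$, and $\alpha$ is $K$-admissible for a large constant $K$;
\item[(II)] $\alpha$ is fixed and $1\le t\le s/2$, in which case constants may depend on $\alpha$.
\end{enumerate}
In both of them, Lemma \ref{L.U} and the Cauchy--Schwarz inequality show that
\begin{equation}\label{E.CS}
\EE_{\QQ_t}\big[f(\|\bar x\|_t)\big]\le C\,\Ep\Big[f\big(2\|\bar\omega^+\|_t+2\|\bar\omega^-\|_t+2\big)^2\Big]^{1/2}
\end{equation}
for non-decreasing $f\ge0$. For $j\ge t$, we realize $\bar x(j)$ as the spectrum of $\diag(\bar x(t))+S_{j-t}$, with an independent matrix walk $S$.

\begin{lemma}\label{L.Bounds}
There is a constant $K\ge K_1$ such that, in situations (I) and (II), the variable
\[
\Xi=\frac{\exp(4C_1\|\bar x\|_s/\sqrt s)}{D(x(s)/\sqrt s)}
\]
satisfies $\EE_{\QQ_t}[\Xi^{6/5}]\le C$. Furthermore, $I_t\le C$ in both situations, and $I_1\ge c>0$ in situation (I).
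\end{lemma}
\begin{proof}
We treat the upper bounds first and the lower bound second.

\medskip\noindent\textbf{Step 1.} Put $X=\|\bar x\|_s/\sqrt s$ and $y=\bar x(s)/\sqrt s$, so that $\|y\|\le X$. We have $\|\bar x\|_s\le\|\bar x\|_t+\max_{j\le s}\|S_j\|$. So (\ref{E.CS}), (\ref{E.Exp}) and (\ref{E.Doob}) give, for large enough $K$,
\begin{equation}\label{E.X}
\EE_{\QQ_t}\big[e^{(24C_1+4)X}\big]\le C.
\end{equation}
By Lemma \ref{L.LLT}(a), the density of $y$ is at most $C\Delta(y)$. In terms of the gaps of $y$, we have $\Delta D^{-3/2}=\ell^{-1/2}$ if $d=1$. If $d=2$, then $D\ge\ell\,(g^+)^2g^-$ by (\ref{E.D}), and so $\Delta D^{-3/2}=g^+g^-D^{-1/2}\le(g^-/\ell)^{1/2}$. In either case
\[
\EE_{\QQ_t}\big[D(y)^{-3/2}e^{-X}\big]\le C\int_{W_{2d}}\Delta(y)D(y)^{-3/2}e^{-\|y\|}\,dy<\infty.
\]
Since $\Xi^{6/5}=\big(D(y)^{-3/2}e^{-X}\big)^{4/5}\big(e^{(24C_1+4)X}\big)^{1/5}$, H\"older's inequality bounds $\EE_{\QQ_t}[\Xi^{6/5}]$. Finally, $\|z^\pm\|\le2\|\bar x\|_s$. By Proposition \ref{P.BigPhi}(a) the integrand of $I_t$ is at most $C_1^2\,\Xi$, and so $I_t\le C$.

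\medskip\noindent\textbf{Step 2.} Consider situation (I). The initial gap $g_0$ has mean at most $2\sqrt s/K$. By (\ref{E.CS}) we can enlarge $K$ so that $\QQ_1(\|\bar x\|_1\le\sqrt s/10)\ge1/2$.

Let $e\in\RR^{2d}$ have its first $d$ entries equal to $1$ and its last $d$ entries equal to $-1$. By Donsker's theorem and the full support of Brownian motion, the event
\[
\big\|S_{j-1}-(j/s)L\sqrt s\,\diag(e)\big\|\le\sqrt s/10\qquad\text{for all }j\in\llbracket1,s\rrbracket
\]
has probability bounded away from zero. It is independent of the previous event.

When both occur, Weyl's inequality gives $\|\bar x(j)-(j/s)L\sqrt s\,e\|\le\sqrt s/5$ for $j\in\llbracket0,s\rrbracket$. By (\ref{E.hx}), the conditions of Proposition \ref{P.BigPhi}(c) then hold, and $D(x(s)/\sqrt s)\le(2L+1)^4$. Hence $I_1\ge c$.
\end{proof}

The next lemma says that the glued chain forgets how it was started.

\begin{lemma}\label{L.Forget}
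Fix $\alpha\ge0$. If $t=t_n\ge1$ satisfies $t_n/s\to0$, then $I_t-I_1\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Fix $\beta\in(0,1)$ and put $s'=\lfloor\beta s\rfloor$. By (\ref{E.CS}), $\|\bar x\|_t/\sqrt s\to0$ in $\QQ_t$-probability. Together with (\ref{E.Doob}), this gives
\begin{equation}\label{E.Small}
\limsup_{n\to\infty}\EE_{\QQ_t}\big[\min(1,\|\bar x\|_{s'}/\sqrt s)\big]\le C\sqrt\beta.
\end{equation}
Apply both parts of Lemma \ref{L.LLT} with $m=s'-t$ and $v=\bar x(t)/\sqrt s$. They show that the density of $\bar x(s')/\sqrt s$ under $\QQ_t$ converges locally uniformly, and that the limit does not depend on the sequence $t_n$. These laws are tight by (\ref{E.X}). Hence the total variation distance between the laws of $x(s')$ under $\QQ_t$ and $\QQ_1$ tends to zero.

By the Markov property, we can couple $x\sim\QQ_t$ and $x'\sim\QQ_1$ so that they agree on $\llbracket s',s\rrbracket$ with probability tending to one. On this event they have the same values of $\ell$, $g^\pm$ and $D$, and their functions $h^\pm$ differ by at most $\|\bar x\|_{s'}+\|\bar x'\|_{s'}$. The variables $\|\bar x\|_s/\sqrt s$ and $1/D(x(s)/\sqrt s)$ are tight under both measures, by (\ref{E.X}) and Lemma \ref{L.Bounds}.

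Proposition \ref{P.BigPhi}(b) and (\ref{E.Small}) now show that the difference between the integrands of $I_t$ and $I_1$ tends to zero in probability, as $n\to\infty$ and then $\beta\downarrow0$. This difference is bounded in $L^{6/5}$ by Lemma \ref{L.Bounds}, so its expectation also tends to zero. The claim follows because $I_t-I_1$ does not depend on $\beta$.
\end{proof}

\section{Contact probability asymptotics}\label{S5}
It remains to combine the exact formula (\ref{E.Exact}) with the estimates for $I_t$.

\subsection{Proof of Theorems \ref{T.Main} and \ref{T.Profile}}\label{S5.1}
Fix $\alpha\ge0$ and $\tau\in(0,1)$, and let $k=\lfloor\tau n\rfloor$. Write $\Psi(\varepsilon)=\PP(2^{5/3}\gamma_d(\tau)\le\varepsilon)$, and let $\varepsilon\in(0,1/2)$ be a continuity point of $\Psi$. By Proposition \ref{P.DZ}(b), $\PP(J<\lceil\varepsilon s\rceil)\to\Psi(\varepsilon)$. So (\ref{E.Exact}) and Lemma \ref{L.U}(b) give
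\begin{equation}\label{E.Eps}
\lim_{n\to\infty}I_{\lceil\varepsilon s\rceil}=\frac{\Psi(\varepsilon)}{u_d\,\varepsilon^{d^2/2}}.
\end{equation}
We also have
\[
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\big|I_{\lceil\varepsilon s\rceil}-I_1\big|=0,
\]
since otherwise a diagonal sequence $t_n=o(s)$ would contradict Lemma \ref{L.Forget}. It follows that $I_1$ converges as $n\to\infty$, and that the right side of (\ref{E.Eps}) has the same limit as $\varepsilon\downarrow0$. The restriction to continuity points can be dropped because $\Psi$ is right-continuous.

Call the common limit $\Pi_d(\tau)$. It lies in $(0,\infty)$ by Lemma \ref{L.Bounds}. It depends on $\alpha$ only through $d$, because this is true of $\Psi$ and $u_d$. This proves Theorem \ref{T.Profile}(b). By Lemma \ref{L.Forget}, $I_{t_n}\to\Pi_d(\tau)$ whenever $t_n=o(s)$, and (\ref{E.Exact}) gives Theorem \ref{T.Profile}(a). Theorem \ref{T.Main} is the case $t_n=1$, in view of Lemma \ref{L.U}(a).

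For Theorem \ref{T.Profile}(c), take $\alpha=1$. By (\ref{E.Eps}) and Lemma \ref{L.Bounds}, $\PP(\gamma_2(\tau)\le\varepsilon)\le C\varepsilon^2$ for all $\varepsilon>0$ and $\tau\in[2\delta,1-2\delta]$. Suppose that $\gamma_2$ vanishes somewhere in $[3\delta,1-3\delta]$. Since $\gamma_2$ is H\"older continuous of order $0.6$, for every large $m$ there is a point $\tau\in m^{-1}\mathbb Z\cap[2\delta,1-2\delta]$ with $\gamma_2(\tau)\le m^{-0.55}$. For a given $m$, this has probability at most $Cm\cdot m^{-1.1}$, which tends to zero. We conclude by Fatou's lemma and by letting $\delta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{T.Cross}}\label{S5.2}
We use a standard ordering property of geodesics, proved in Section \ref{SA.3}.

\begin{lemma}\label{L.Mono}
The probability $p_n(k)$ is non-increasing in $\alpha$. If $r=\min(k,n+1-k)$, then $p_n(k)\le p_{2r-1}(r)$.
\end{lemma}

Let $\delta n\le k\le(1-\delta)n$, let $n$ be large, and take $K$ from Lemma \ref{L.Bounds}. For $K$-admissible $\alpha$, that lemma and (\ref{E.Exact}) give
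\[
c\,U_\alpha(1)\,n^{-d^2/3}\le p_n(k)\le C\,U_\alpha(1)\,n^{-d^2/3}.
\]
By Lemma \ref{L.U}(a), $p_n(k)$ is of order $n^{-1/3}$ for $\alpha=0$, and of order $\alpha^{-3}n^{-4/3}$ for $K/\sqrt s\le\alpha\le A$. In particular, it is of order $n^{-1/3}$ at both ends of the interval $[0,K/\sqrt s]$. By Lemma \ref{L.Mono} it has this order on the whole interval. Thus $p_n(k)$ is of order $n^{-1/3}/(1+\alpha^3n)$ for all $\alpha\in[0,A]$, which contains (\ref{E.Low}).

For (\ref{E.Up}), apply the upper bound just proved to $p_{2r-1}(r)$ with $\delta=1/3$, and use Lemma \ref{L.Mono} again. Bounded values of $r$ are covered by enlarging $C$. \qed

\appendix
\section{Technical lemmas}\label{SA}

\subsection{Proof of Lemma \ref{L.LLT}}\label{SA.1}
Put $f(u)=\sqrt s\,f_m(2m+\sqrt s\,u)$. By Lemma \ref{L.RM}(b),
\[
\frac{\kappa(v,y)}{\Delta(y)}=\frac{\det[f(y_a-v_b)]_{a,b=1}^r}{\Delta(v)}=\pm\det\big[f[y_a-v_1,\dots,y_a-v_b]\big]_{a,b=1}^r,
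\]
where $f[\,\cdots]$ denotes a divided difference and the sign depends only on $r$. The $(a,b)$ entry equals $f^{(b-1)}(u)/(b-1)!$ for some $u$ with $|u-y_a|\le\|v\|$.

The characteristic function of $f$ has modulus $(1+4\zeta^2/s)^{-m/2}$. For large $s$, Bernoulli's inequality bounds this by $(1+\beta\zeta^2/r)^{-r}$. By Fourier inversion, $f,f',\dots,f^{(r-1)}$ are uniformly bounded, which gives (a). If $m/s\to\beta$, dominated convergence shows that these functions converge uniformly to the corresponding derivatives of the centered Gaussian density of variance $4\beta$. Those are uniformly continuous, which gives (b). \qed

\subsection{Proof of Lemma \ref{L.U}}\label{SA.2}
For $t=1$, the middle gap of $x^1(1)$ is $\ell=\omega^-_d(1)-\omega^-_d(0)$. If $d=1$ this is $\Exp(1/2)$, and (a) is clear. Let $d=2$. For one pinned cluster, put $\ell=\omega_2(1)$, $a=g_0-\ell$ and $b=\omega_1(1)-g_0$. By (\ref{E.Kernel}), the density of $(\ell,a,b)$ on $(0,\infty)^3$ is
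\[
\tfrac14\alpha^2\,(a+b)\,e^{-(\alpha+1/2)\ell-\alpha a-b/2},
\]
and the gap at time $1$ is $a+b$. Hence the three gaps $\ell,g^+,g^-$ of $x^1(1)$ are independent. We have $\ell\sim\Exp(\alpha+1/2)$, and each $g^\pm$ is the size-biased version of a sum of independent $\Exp(\alpha)$ and $\Exp(1/2)$ variables.

Set $\chi=(\alpha+1/2)^{-1}$ and $\nu=\alpha^{-1}+2$, so that $\chi\nu=2/\alpha$. The first three moments of the unbiased sum are $\nu$, $2\nu(\nu-\chi)$ and $6\nu^2(\nu-2\chi)$. Therefore
\[
\Ep[\ell^i]=i!\,\chi^i,\qquad m_1:=\Ep[g^\pm]=2(\nu-\chi),\qquad m_2:=\Ep[(g^\pm)^2]=6\nu(\nu-2\chi).
\]
Expanding (\ref{E.D}) in powers of $\ell$, we get
\begin{align*}
U_\alpha(1)&=24\chi^4+24m_1\chi^3+2(2m_2+3m_1^2)\chi^2+2m_1m_2\chi\\
&=24\chi\nu^2(\nu-\chi)=\frac{48(1+2\alpha+4\alpha^2)}{\alpha^3}.
\end{align*}
For $\alpha\in(0,A]$, all moments of $\ell$ and $\alpha g^\pm$ are bounded uniformly in $\alpha$, and $D$ has degree $3$ in $(g^+,g^-)$. So $\Ep[D_1^2]\le C\alpha^{-6}$, which completes (a).

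For (b), fix $\alpha$. We have $D_t\le\big(4\|\bar\omega^+\|_t+4\|\bar\omega^-\|_t+4\big)^{d^2}$, and so (\ref{E.Doob}) gives $\Ep[D_t^2]\le C_\alpha t^{d^2}$. By Lemma \ref{L.RM}(a) and Donsker's theorem, the processes $t^{-1/2}\bar\omega^\pm(\lfloor ut\rfloor)$, $u\in[0,1]$, converge in law to the spectra $B^\pm$ of two independent Hermitian Brownian motions started from zero. These limits depend on $\alpha$ only through $d$.

It follows that $t^{-d^2/2}D_t$ converges in law to (\ref{E.D}), evaluated at
\[
g^\pm=B^\pm_1(1)-B^\pm_d(1),\qquad\ell=\max_{u\in[0,1]}\big(B^+_1(u)-B^-_d(u)\big)-\big(B^+_1(1)-B^-_d(1)\big).
\]
By the second moment bound, the expectations converge to a finite limit $u_d$. This limit is positive because $\ell>0$ with positive probability. As $U_\alpha(t)>0$ for every $t$, the bound $\Ep[D_t^2]\le C_\alpha U_\alpha(t)^2$ follows as well. \qed

\subsection{Proof of Lemma \ref{L.Mono}}\label{SA.3}
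Let $w'$ be obtained from $w$ by multiplying the diagonal weights by a constant that is at least $1$. For $1\le a\le k\le b\le n$, let $\Gamma'$ be the geodesic for $w'$ from $(a,a)$ to $(b,b)$. We claim that almost surely, on each antidiagonal that it meets, $\Gamma'$ is at least as close to the diagonal as $\Gamma_n$.

The claim holds at the ends of $\Gamma'$. If it fails elsewhere, the two paths have common vertices between which $\Gamma'$ is strictly farther from the diagonal. Let $\pi$ and $\pi'$ be the pieces of $\Gamma_n$ and $\Gamma'$ strictly between these vertices. Then $\pi'$ avoids the diagonal, and the optimality of the two geodesics gives
\[
w(\pi)\ge w(\pi')=w'(\pi')\ge w'(\pi)\ge w(\pi).
\]
Two distinct paths have equal weight with probability zero, so the claim holds.

Thus $(k,k)\in\Gamma_n$ implies $(k,k)\in\Gamma'$. The choice $(a,b)=(1,n)$ gives the first statement. The choice $w'=w$ and $(a,b)=(k-r+1,k+r-1)$ gives the second, by translation invariance along the diagonal. \qed

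\begin{thebibliography}{BBCS18}

\bibitem[Bar01]{Bar01} Yu.~Baryshnikov. GUEs and queues. \emph{Probab. Theory Related Fields}, 119, 2001.

\bibitem[BBB23]{BBB23} M.~Bal\'azs, R.~Basu, and S.~Bhattacharjee. Geodesic trees in last passage percolation and some related problems. Preprint, 2023.

\bibitem[BBCS18]{BBCS18} J.~Baik, G.~Barraquand, I.~Corwin, and T.~Suidan. Pfaffian Schur processes and last passage percolation in a half-quadrant. \emph{Ann. Probab.}, 46, 2018.

\bibitem[BBP05]{BBP05} J.~Baik, G.~Ben~Arous, and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 33, 2005.

\bibitem[BCD24]{BCD24} G.~Barraquand, I.~Corwin, and S.~Das. KPZ exponents for the half-space log-gamma polymer. \emph{Probab. Theory Related Fields}, 2024.

\bibitem[BK24]{BK24} J.~Baslingker and M.~Krishnapur. Log-concavity in one-dimensional Coulomb gases and related ensembles. Preprint, 2024.

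\bibitem[BR01]{BR01} J.~Baik and E.~M. Rains. The asymptotics of monotone subsequences of involutions. \emph{Duke Math. J.}, 109, 2001.

\bibitem[BR05]{BR05} A.~Borodin and E.~M. Rains. Eynard--Mehta theorem, Schur process, and their Pfaffian analogs. \emph{J. Stat. Phys.}, 121, 2005.

\bibitem[CH14]{CH14} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.}, 195, 2014.

\bibitem[CHH23]{CHH23} J.~Calvert, A.~Hammond, and M.~Hegde. Brownian structure in the KPZ fixed point. \emph{Ast\'erisque}, 441, 2023.

\bibitem[Dau24]{Dau24} D.~Dauvergne. Wiener densities for the Airy line ensemble. \emph{Proc. Lond. Math. Soc.}, 129, 2024.

\bibitem[DaZh24]{DaZh24} S.~Das and W.~Zhu. The half-space log-gamma polymer in the bound phase. \emph{Comm. Math. Phys.}, 405, 2024.

\bibitem[DDY26]{DDY26} S.~Das, E.~Dimitrov, and Z.~Yang. Pinning in non-critical half-space geometric last passage percolation. arXiv:2603.24616, 2026.

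\bibitem[DS25]{DS25} S.~Das and C.~Serio. The half-space KPZ line ensemble and its scaling limit. arXiv:2506.07939, 2025.

\bibitem[DSY26]{DSY26} E.~Dimitrov, C.~Serio, and Z.~Yang. The pinned half-space Airy line ensemble. arXiv:2601.04546, 2026.

\bibitem[DW09]{DW09} A.~B. Dieker and J.~Warren. On the largest-eigenvalue process for generalized Wishart random matrices. \emph{ALEA}, 6, 2009.

\bibitem[DY25]{DY25} E.~Dimitrov and Z.~Yang. A note on last passage percolation and Schur processes. Preprint, 2025.

\bibitem[DZ26]{DZ26} D.~Dauvergne and L.~Zhang. The directed landscape in half-space. arXiv:2604.10020, 2026.

\bibitem[Gin24]{Gin24} V.~Ginsburg. Pinning, diffusive fluctuations, and Gaussian limits for half-space directed polymer models. \emph{Electron. J. Probab.}, 29, 2024.

\bibitem[Kar85]{Kar85} M.~Kardar. Depinning by quenched randomness. \emph{Phys. Rev. Lett.}, 55, 1985.

\bibitem[KOR02]{KOR02} W.~K\"onig, N.~O'Connell, and S.~Roch. Non-colliding random walks, tandem queues, and discrete orthogonal polynomial ensembles. \emph{Electron. J. Probab.}, 7, 2002.

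\bibitem[KT94]{KT94} J.~Krug and L.-H. Tang. Disorder-induced unbinding in confined geometries. \emph{Phys. Rev. E}, 50, 1994.

\bibitem[LF86]{LF86} R.~Lipowsky and M.~E. Fisher. Wetting in random systems. \emph{Phys. Rev. Lett.}, 56, 1986.

\bibitem[Liu22]{Liu22} Z.~Liu. One-point distribution of the geodesic in directed last passage percolation. \emph{Probab. Theory Related Fields}, 184, 2022.

\bibitem[LV07]{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30, 2007.

\bibitem[Pr\'e73]{Pre73} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34, 1973.

\end{thebibliography}

\end{document}
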